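# The sharp Hardy space threshold for anomalous dissipation in stationary Euler flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buck and Modena constructed energy dissipating solutions of the 2D Euler equations with vorticity in the real Hardy space $H^p$, $p<1$. For time dependent flows, the exponent $p=1$ has since turned out to be only the limit of their method. We show that for stationary flows it is the true threshold, in both two and three dimensions. A finite energy stationary flow with vorticity in $H^1$ obeys Bernoulli's law and cannot dissipate energy. On the other hand, there is a bounded stationary planar flow, driven by a smooth force, that dissipates energy and has vorticity in $H^p$ for every $p<1$. We also find the threshold in all higher dimensions, and show that the $L^2$-based Onsager exponent of stationary flows is $1/2$ in every dimension.

## 1. Introduction

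### 1.1. Main result and literature overview

We study the stationary incompressible Euler equations on $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, $d\ge2$,
$$\operatorname{div}(u\otimes u)+\nabla P=f,\qquad \operatorname{div}u=0. \tag{1.1}$$
The velocity $u$ and the force $f$ belong to $L^2$, the pressure $P$ is a distribution, and the equations hold in distributions. The kinetic energy is constant in time, so the work $\int f\cdot u$ is the rate of anomalous dissipation. For smooth solutions it vanishes, because
$$\operatorname{div}\big((P+\tfrac12|u|^2)u\big)=f\cdot u. \tag{1.2}$$
Set
$$p_d=\max\Big\{1,\frac{2(d-1)}{d+1}\Big\},\qquad\text{so that } p_2=p_3=1 .$$

**Theorem 1.1 (Main Theorem).** *Let $d\ge 2$.*

*(i) Let $u$ solve (1.1) with $\operatorname{curl}u\in H^{p_d}$, or more generally with $\nabla u\in L^{p_d}$. Then $\int f\cdot u=0$. If also $u\in L^3$, then (1.2) holds.*

*(ii) There are $f\in C^\infty(\mathbb T^d)$ and a bounded solution $(u,P)$ with $\int f\cdot u>0$ and $\operatorname{curl}u\in H^p$ for every $0<p<1$. It is smooth outside $\{x_2=0\}$ and satisfies*
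$$|\nabla u(x)|\le C|x_2|^{-1}\log^2|x_2|\qquad\text{for }0<|x_2|\le\tfrac12. \tag{1.3}$$

*(iii) If $d\ge3$ and $0<p<p_d$, there are a smooth force $f$ and a solution $(u,P)\in L^2\times L^1$, all supported in a ball, with $\int f\cdot u>0$ and $\operatorname{curl}u\in H^p$.*

There is a counterpart in fractional Sobolev spaces.

**Theorem 1.2.** *Let $1<q\le3$ and $\max\{\frac1q,\frac dq-\frac d2\}<s<1$. Then the conclusions of Theorem 1.1(i) hold for every solution $u\in W^{s,q}$. The solution of Theorem 1.1(ii) belongs to $W^{s,q}$ for all $q\ge1$ and $0<s<1/q$.*

The threshold is therefore $s=1/q$ for all $1<q\le 3$ in the plane, and for $4/3\le q\le3$ in space. For $q=2$ it is $s=1/2$ in every dimension. For the inviscid limit we obtain the following consequence, proved in Subsection 5.3.

**Corollary 1.3.** *Let $\nu_j\to0$ and $f^j\to f$ in $L^2$. Let $u^j\in W^{1,2}(\mathbb T^d)$ be stationary Navier–Stokes solutions with viscosity $\nu_j$ and force $f^j$, satisfying $\nu_j\|\nabla u^j\|_{L^2}^2\le\int f^j\cdot u^j$. Suppose that $u^j$ is bounded in $L^2$, and that either $\operatorname{curl}u^j$ is bounded in $L^p$ for some $p>p_d$, or $u^j$ is bounded in $W^{s,2}$ for some $s>1/2$. Then $\nu_j\|\nabla u^j\|_{L^2}^2\to0$.*

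These results answer the stationary case of the following question.

**Q**: *For which spaces $X$ can a finite energy Euler flow with vorticity in $X$ dissipate energy?*

For time dependent flows, the commutator method of Constantin, E and Titi [CET] gives conservation when $\operatorname{curl}u\in L^{3d/(d+2)}$ or $u\in W^{(d+2)/6,2}$; see [CCFS, CLNS]. The exponents are $3/2$ and $2/3$ in the plane, and $9/5$ and $5/6$ in space. De Rosa and Inversi [DI] reached $BV$ under the additional assumption that $u$ is bounded.

On the flexible side, Buck and Modena [BM1, BM2] obtained planar dissipative solutions with vorticity in $H^p$, $p<1$. Bruè, Colombo and Kumar [BCK] then obtained non-conservative solutions with vorticity in $L^p$ for some $p>1$. Thus Theorem 1.1(i) has no analogue for time dependent flows. In space, non-conservative solutions in $C_tW^{s,2}$ were constructed for all $s<1/2$ in [BMNV]. Uniqueness is a separate matter, and it has recently been shown to fail for vorticity in every finite $L^p$ [Ch, Co, HQSZ].

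For stationary flows, Choffrut and Székelyhidi [CS] proved an $h$-principle in $L^\infty$. Bernoulli's law for planar and axisymmetric $W^{1,2}$ flows is central to the work of Korobkov, Pileckas and Russo [KPR]. Shvydkoy [Sh] showed that regular homogeneous flows of the critical degree $-2/3$ carry no energy flux. Theorem 1.1(i) shows that this vanishing requires neither homogeneity nor smoothness away from a point. Finally, De Rosa, Inversi and Nesi [DIN] exclude dissipation on a hypersurface when the solution has traces on both sides. Theorem 1.1(ii) shows that some such assumption is needed, even for stationary planar flows.

### 1.2. Novelties and technical challenges

1. If $\nabla u\in L^{2d/(d+1)}$, then $u\cdot\nabla u$ is integrable and Bernoulli's law follows from the chain rule. Below this exponent the pressure need not be a Sobolev function. In space, $W^{1,1}$ does not even embed into $L^2$, and this is the regime in which intermittent convex integration is usually expected to work; see [BM2]. We show that the pressure is nevertheless absolutely continuous on almost every line.
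2. In the plane, stationary concentrated building blocks only reach $p<2/3$ (Lemma 9.1). We therefore prove (ii) without convex integration, by placing infinitely many rows of vortex dipoles in equilibrium.

The results concern stationary flows only. We leave open the endpoint $s=1/q$ and the case of vorticity in $L^1$ but not in $H^1$. We do not claim that the examples are inviscid limits.

## 2. Comments on the proof of Theorem 1.1

Subsections 2.1 and 2.2 are heuristic and are not used in the proofs.

### 2.1. Obtaining Bernoulli's law

Suppose that the velocity has size $r^h$ at distance $r$ from a set of codimension $m$. The energy flux into the set can have size $r^{3h+m-1}$, whereas the mass flux has size $r^{h+m-1}$. If the former is of order one and $m>1$, the latter tends to zero. Almost every streamline then misses the set and keeps its value of $P+|u|^2/2$, up to the work of the force. So only codimension one can dissipate.

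We make this rigorous by renormalizing the Bernoulli function, in the sense of DiPerna and Lions [DL]. The exponent $p_d$ comes from applying the Sobolev inequality on the lateral surface of a thin tube, which has dimension $d-1$. A similar gain of one dimension is used in elliptic theory by Bella and Schäffner [BS].

### 2.2. Carrying a stress down to a line

A vortex dipole can stand still in a uniform stream, and two parallel rows of dipoles exert a force on each other. Per unit length, this force is invariant under dilations. We arrange rows of ever smaller dipoles, accumulating on a line, so that the same force crosses every gap. All rows except the first are then in equilibrium. On the line, the force is balanced by a jump of the Bernoulli function.

Rows of different periods are not exactly compatible. Keeping the spacing $2^{-n}$ for $n^2$ rows makes the mismatch of size $e^{-cn^2}$, which a smooth force absorbs.

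Dipoles are also the building blocks of [BCK], where they move. Balancing rows of small objects is familiar from Traizet's minimal surfaces [Tr], and the desingularization of vortex pairs by the implicit function theorem from [HM]. Part (iii) uses concentrated Mikado flows [DS, MS, Lu], and obtains vanishing moments from a power of the Laplacian, as in [BM2].

### 2.3. Notation

(a) In the plane, $v^\perp=(-v_2,v_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. Thus $\operatorname{curl}\nabla^\perp\psi=\Delta\psi$ and $u\cdot\nabla u=\nabla\frac{|u|^2}2+(\operatorname{curl}u)u^\perp$.

(b) In general, $\operatorname{curl}u=(\partial_iu_j-\partial_ju_i)_{i<j}$.

(c) $H^p$ always denotes a Hardy space. Sobolev spaces are written $W^{s,q}$.

(d) $C^2_b$ is the space of functions on $\mathbb R$ that are bounded and continuous together with two derivatives.

## 3. Preliminaries

### 3.1. Hardy spaces

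Fix $\varrho\in C_c^\infty(B_1)$ with integral one, and put $\varrho_\varepsilon=\varepsilon^{-d}\varrho(\cdot/\varepsilon)$. On $\mathbb R^d$ or $\mathbb T^d$, let $\|g\|_{H^p}=\|\sup_{\varepsilon>0}|\varrho_\varepsilon*g|\|_{L^p}$. We use the following standard facts [St].

- For $p>1$ we have $H^p=L^p$. If $p\ge1$, $\operatorname{div}u=0$ and $\operatorname{curl}u\in H^p(\mathbb T^d)$, then $\nabla u\in L^p$.
- For $p\le1$, the quantity $\|\cdot\|_{H^p}^p$ is subadditive, and $H^p$ is complete and embeds into the distributions. Periodization maps $H^p(\mathbb R^d)$ into $H^p(\mathbb T^d)$.
- If $p\le1$ and $g$ is supported in a ball $B$, with vanishing moments up to order $d(1/p-1)$, then
$$\|g\|_{H^p(\mathbb R^d)}^p\le C|B|\,\|g\|_{L^\infty}^p. \tag{3.1}$$

**Lemma 3.1.** *A bounded field satisfying (1.3) has $\nabla u\in H^p(\mathbb T^d)$ for all $p<1$. It belongs to $W^{s,q}$ for all $q\ge1$ and $0<s<1/q$.*

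*Proof.* Fix $\delta>0$, so that $|\nabla u|\le C|x_2|^{-1-\delta}$. If $\varepsilon<|x_2|/2$, the same bound holds for $\varrho_\varepsilon*\nabla u(x)$. Otherwise $|\nabla\varrho_\varepsilon*u|\le C/\varepsilon\le C/|x_2|$. Hence the maximal function is in $L^p$ when $p(1+\delta)<1$.

Similarly, $|u(x+h)-u(x)|\le C\min\{1,|h||x_2|^{-1-\delta}\}$. This gives $\|u(\cdot+h)-u\|_{L^q}^q\le C|h|^{1/(1+\delta)}$. Since $\delta$ is arbitrary, both claims follow. ∎

### 3.2. An estimate on thin tubes

Write $x=(t,y)\in\mathbb T\times\mathbb T^{n}$ with $n=d-1$. Let $Q_r'=(-r/2,r/2)^n$, where $1/r\in\mathbb N$.

**Lemma 3.2.** *If $u\in W^{1,p_d}(\mathbb T^d)$, then*
$$e_r(y):=r^{-n}\int_{\mathbb T}\int_{\partial Q_r'}|u(t,y+z)-u(t,y)|^2\,d\mathcal H^{n-1}(z)\,dt$$
*tends to zero in measure on $\mathbb T^n$ as $r\to0$.*

*Proof.* Put $p=p_d\in[1,2)$, and suppose first that $u$ is smooth. For fixed $y$ let $v(t,z)=u(t,y+z)-u(t,y)$. Divide $\mathbb T\times\partial Q'_r$ into $n$-dimensional cubes $K$ of side $r$. Since $p\ge\max\{1,2n/(n+2)\}$, the Sobolev inequality in dimension $n$ gives
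$$\Big(r^{-n}\int_K|v|^2\Big)^{p/2}\le Cr^{-n}\int_K\big(|v|^p+r^p|\nabla v|^p\big).$$
We sum over $K$, using $p/2\le1$, and then integrate in $y$.

For each $z\in\partial Q_r'$, the integral of $|v|^p+r^p|\nabla v|^p$ over $(t,y)$ is at most $Cr^p\|\nabla u\|_{L^p}^p$. Since $\mathcal H^{n-1}(\partial Q'_r)=2nr^{n-1}$, we obtain
$$\|e_r^{1/2}\|_{L^p(\mathbb T^n)}\le Cr^{1-1/p}\|\nabla u\|_{L^p}\le C\|\nabla u\|_{L^p}.$$
By Fatou's lemma this extends to all $u\in W^{1,p}$. The left side is a seminorm in $u$, and it is $O(r^{1/2})$ for smooth $u$. By density it tends to zero for every $u\in W^{1,p}$. ∎

## 4. Main Propositions

**Proposition 4.1 (Bernoulli's law).** *Let $u$ satisfy the regularity assumption of Theorem 1.1(i) or of Theorem 1.2. There is a measurable, almost everywhere finite function $\Phi$, equal to $P+|u|^2/2$ whenever $P\in L^1$, such that*
$$\operatorname{div}\big(\beta(\Phi)u\big)=\beta'(\Phi)\,f\cdot u\qquad\text{for all }\beta\in C_b^2. \tag{4.1}$$

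**Proposition 4.2.** *On $\mathbb T^2$ there are a smooth force and a bounded solution $(u,P)$, smooth outside $\{x_2=0\}$, with (1.3) and $\int f\cdot u\ne0$.*

For the third proposition let $B=B_{1/4}\subset\mathbb R^d$. We consider triples $(v,P,R)$ in $C_c^\infty(B)$, with $R$ symmetric, that solve
$$\operatorname{div}(v\otimes v+R)+\nabla P=f,\qquad\operatorname{div}v=0. \tag{4.2}$$

**Proposition 4.3.** *Let $0<p<2(d-1)/(d+1)$ and $\eta>0$. For each solution $(v,P,R)$ of (4.2) there is another one, $(v',P',R')$, with*
$$\|v'-v\|_{L^2}^2+\|P'-P\|_{L^1}\le C_d(\|R\|_{L^1}+\eta),$$
$$\|R'\|_{L^1}+\|v'-v\|_{L^1}+\|\nabla(v'-v)\|_{H^p(\mathbb R^d)}\le\eta .$$

*Proof of Theorems 1.1 and 1.2.* Apply (4.1) with $\beta_k(s)=k\arctan(s/k)$. Integration gives $\int\beta_k'(\Phi)f\cdot u=0$, and dominated convergence gives $\int f\cdot u=0$. If $u\in L^3$, then $P\in L^{3/2}$ and $\Phi u\in L^1$. Letting $k\to\infty$ in (4.1) then gives (1.2).

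For (ii), take the flow of Proposition 4.2 and replace $u$ by $-u$ if necessary. Regard it as a flow on $\mathbb T^d$ that depends on two variables. Lemma 3.1 gives the stated regularity, and also the last assertion of Theorem 1.2.

For (iii), choose a nonzero solenoidal $v_0\in C_c^\infty(B)$ with enough vanishing moments that $\nabla v_0\in H^p$. Put
$$f=-\Delta v_0,\qquad P_0=0,\qquad R_0=-v_0\otimes v_0-\nabla v_0-\nabla v_0^T.$$
Apply Proposition 4.3 repeatedly, with tolerances $4^{-k}\eta$, $k\ge1$. Then $v_k$ converges in $L^2$, $P_k$ in $L^1$ and $\nabla v_k$ in $H^p$, while $R_k\to0$ in $L^1$. The limit solves (1.1), on $\mathbb R^d$ and hence on $\mathbb T^d$. Finally,
$$\int f\cdot u\ge\|\nabla v_0\|_{L^2}^2-\eta\|f\|_{L^\infty},$$
which is positive for small $\eta$. ∎

We prove Proposition 4.1 in Section 5, Proposition 4.2 in Sections 6–8, and Proposition 4.3 in Section 9.

## 5. Bernoulli's law

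### 5.1. The case $\nabla u\in L^{p_d}$

Let $g_r$ denote the average of $g$ over the centered cube of side $r$. Up to an additive constant,
$$P_r=-\Delta^{-1}\operatorname{div}\operatorname{div}(u\otimes u)_r+\Delta^{-1}\operatorname{div}f_r .$$
The bounded functions $(u\otimes u)_r$ converge in $L^1$. By the weak type $(1,1)$ estimate for Calderón–Zygmund operators, $P_r$ converges in measure to a function $\Pi$. If $P\in L^1$, then $\Pi=P$.

**Lemma 5.1.** *On almost every line parallel to $e_i$, the function $\Pi$ belongs to $W^{1,1}(\mathbb T)$ and satisfies $\partial_i\Pi=f_i-u\cdot\nabla u_i$.*

*Proof.* Take $i=1$ and write $u=(u_1,u')$. Averaging the first component of (1.1) gives
$$\partial_tG_r=(f_1)_r-\operatorname{div}_y(u_1u')_r,\qquad G_r:=P_r+(u_1^2)_r. \tag{5.1}$$
Let $\mathcal A_r$ denote averaging in $t$ alone, and $\langle\cdot\rangle_r$ averaging in $y$ alone. With $\mathbf n$ the outer normal,
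$$\operatorname{div}_y(u_1u')_r=\mathcal A_r\Big[r^{-n}\int_{\partial Q_r'}(u_1u')(t,y+z)\cdot\mathbf n(z)\,d\mathcal H^{n-1}(z)\Big]$$
as functions in $L^1$.

Write $u(t,y+z)$ as $u(t,y)$ plus an increment. The constant term integrates to zero, and we apply the divergence theorem to the linear terms. The bracket becomes
$$u_1\langle\operatorname{div}_yu'\rangle_r+u'\cdot\langle\nabla_yu_1\rangle_r+E_r,\qquad\text{where }\int_{\mathbb T}|E_r(t,y)|\,dt\le e_r(y).$$

By Lemma 3.2 we can choose a sequence $r\to0$ such that the following hold for almost every $y$:

- $e_r(y)\to0$;
- $\langle\nabla u\rangle_r\to\nabla u$ and $f_r\to f$ in $L^1(\mathbb T\times\{y\})$;
- $G_r\to\Pi+u_1^2$ for almost every $t$.

For almost every $y$, the function $u(\cdot,y)$ is also in $W^{1,1}(\mathbb T)$, and hence bounded. On such a line the right side of (5.1) converges in $L^1(\mathbb T)$. Therefore $\Pi+u_1^2\in W^{1,1}(\mathbb T)$, with derivative
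$$f_1-u_1\operatorname{div}_yu'-u'\cdot\nabla_yu_1.$$
It remains to use $\operatorname{div}_yu'=-\partial_tu_1$ and to subtract $\partial_t(u_1^2)$. ∎

Set $\Phi=\Pi+|u|^2/2$. Its derivatives along lines are
$$\partial_i\Phi=f_i+\sum_ju_j(\partial_iu_j-\partial_ju_i).$$
By antisymmetry, $\sum_iu_i\partial_i\Phi=f\cdot u$ almost everywhere.

Let $\chi_M=\chi(|u|/M)$, where $\chi$ is smooth, equals one on $[0,1]$, and vanishes on $[2,\infty)$. The function $\chi_M\beta(\Phi)u_i$ is in $W^{1,1}$ on almost every line parallel to $e_i$. Its derivative is bounded by $C_M(|\nabla u|+|f|)\in L^1(\mathbb T^d)$, so by Fubini's theorem it is the distributional derivative. Thus
$$\operatorname{div}\big(\chi_M\beta(\Phi)u\big)=\chi_M\beta'(\Phi)f\cdot u+\beta(\Phi)\,u\cdot\nabla\chi_M .$$
The last term is bounded by $C|\nabla u|\mathbf 1_{\{|u|\ge M\}}$. Letting $M\to\infty$ proves (4.1).

### 5.2. The fractional case

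Since $s>d/q-d/2$, we have $u\in L^m$ for some $m>2$, and therefore $P\in L^1$. Put
$$g(x)=\int_{|h|<1}\frac{|u(x+h)-u(x)|^q}{|h|^{d+sq}}\,dh\in L^1(\mathbb T^d).$$
Let $\theta_r(x)$ be the root mean square oscillation of $u$ on $B_r(x)$. The fractional Sobolev–Poincaré inequality states that
$$\theta_r(x)^q\le Cr^{sq-d}\int_{B_r(x)}g\qquad\text{for }r\le\tfrac1{20}. \tag{5.2}$$

*The cutoff.* For $M\ge1$, let $E$ be the set of $x$ such that $\int_{B_r(x)}g>Mr^{d-1}$ for some $r\le\frac1{20}$. Outside $E$, (5.2) gives
$$\theta_r\le CM^{1/q}r^{s-1/q}. \tag{5.3}$$
Summing over dyadic radii, we see that the averages of $u$ on balls centered outside $E$ are bounded by $CM^{1/q}$. The same bound holds there for $u_\varepsilon=\varrho_\varepsilon*u$, and almost everywhere for $u$.

By Vitali's lemma, $E\subset\bigcup_iB_{5r_i}(x_i)$ with $\sum_i r_i^{d-1}\le C/M$. Choose $\chi_i$ with values in $[0,1]$, equal to zero on $B_{5r_i}(x_i)$ and to one outside $B_{10r_i}(x_i)$, with $|\nabla\chi_i|\le C/r_i$. Then $\chi=\inf_i\chi_i$ satisfies $\|1-\chi\|_{W^{1,1}}\le C/M$. Both $\chi$ and $\nabla\chi$ vanish almost everywhere on $E$, so
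$$\int|u||\nabla\chi|\le CM^{1/q-1}. \tag{5.4}$$

*The commutator.* Put $R=(u\otimes u)_\varepsilon-u_\varepsilon\otimes u_\varepsilon$ and $\Phi_\varepsilon=P_\varepsilon+|u_\varepsilon|^2/2$. The mollified equation reads
$$\partial_i\Phi_\varepsilon=(f_\varepsilon-\operatorname{div}R)_i+\sum_ju_{\varepsilon,j}(\partial_iu_{\varepsilon,j}-\partial_ju_{\varepsilon,i}). \tag{5.5}$$
For a smooth test function $\varphi$, it follows that
$$-\int\beta(\Phi_\varepsilon)u_\varepsilon\cdot\nabla(\varphi\chi)=\int\varphi\chi\beta'(\Phi_\varepsilon)u_\varepsilon\cdot f_\varepsilon+\int R:\nabla\big(\varphi\chi\beta'(\Phi_\varepsilon)u_\varepsilon\big).$$
We have
$$|\nabla u_\varepsilon|\le C\theta_\varepsilon/\varepsilon,\qquad |R|+\varepsilon|\nabla R|\le C\theta_\varepsilon^2.$$
By (5.3) and (5.5), the last integral is therefore at most
$$C_M\int_{E^c}\Big(\theta_\varepsilon^2\,(1+|\nabla\chi|+|f_\varepsilon|)+\varepsilon^{-1}\theta_\varepsilon^3\Big).$$
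The first part tends to zero, because $\theta_\varepsilon\to0$ uniformly on $E^c$. For the second part, $\theta_\varepsilon^3\le C_M\theta_\varepsilon^q$ on $E^c$, so (5.2) bounds it by $C_M\varepsilon^{sq-1}$.

We pass to the limit $\varepsilon\to0$ in the remaining integrals by dominated convergence. We then let $M\to\infty$, using (5.4). This gives (4.1) and completes the proof of Proposition 4.1. ∎

### 5.3. Proof of Corollary 1.3

Along a subsequence, $u^j\rightharpoonup u$ in $L^2$ and $\int f^j\cdot u^j\to\int f\cdot u$. By Theorems 1.1 and 1.2, it suffices to show that $u$ solves (1.1). Under the fractional assumption this follows from compactness in $L^2$.

Under the assumption on the vorticity, $u^j$ is bounded in $W^{1,p}$ and converges in $L^1$, but it may concentrate in $L^2$. We show that the concentrations cancel, as DiPerna and Majda [DM] did for planar stationary flows.

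Fix a primitive vector $k\in\mathbb Z^d$ and a vector $e\perp k$. A bar denotes the average over $\Sigma_\tau=\{k\cdot x=\tau \bmod 1\}$. Since $p>p_d$, the embedding $W^{1,p}(\Sigma_\tau)\subset L^2(\Sigma_\tau)$ is compact. Hence, for every $\delta>0$,
$$\|w\|_{L^2(\Sigma_\tau)}\le\delta\|\nabla w\|_{L^p(\Sigma_\tau)}+C_\delta\|w\|_{L^1(\Sigma_\tau)}.$$
Take $w=u^j-u$ and integrate in $\tau$. It follows that
$$m_j:=\overline{(u^j\cdot k)(u^j\cdot e)}\ \longrightarrow\ m:=\overline{(u\cdot k)(u\cdot e)}\qquad\text{in measure.}$$

Testing the Navier–Stokes equations with $\varphi(k\cdot x)e$ gives
$$\big(m_j-\nu_j|k|^2(\overline{u^j\cdot e})'\big)'=\overline{f^j\cdot e}.$$
The expression in parentheses tends to $m$ in measure, and its derivative converges in $L^1$. Thus $m'=\overline{f\cdot e}$, which is (1.1) tested with $\varphi(k\cdot x)e$. Such fields span a dense subspace of the smooth solenoidal fields. ∎

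## 6. The building blocks

In Sections 6–8 we have $d=2$. Let $X$ be the Banach space of harmonic functions on $B_2$ with $h(0)=0$ and finite norm $\|h\|=\|\nabla h\|_{L^\infty(B_2)}$. For a function $g$, write $g^*(\xi)=-g(-\xi_1,\xi_2)$. Let $N=\frac1{2\pi}\log|\cdot|+\gamma$, where the constant $\gamma$ is chosen below.

The next lemma provides a dipole that adapts to a weak potential flow, up to one scalar obstruction. The obstruction is the force along the stream.

**Lemma 6.1.** *For $h$ near $0$ in $X$ there are functions $W_h\in C_c^\infty(B_1)$, uniformly bounded in each $C^k$, with the following properties.*

*(a) $\|W_h-W_{h'}\|_{L^\infty}\le C\|h-h'\|$ and $W_{h^*}=(W_h)^*$.*

*(b) $W_0$ is odd in $\xi_1$, and $I:=\int\xi_1W_0\ne0$.*

*(c) Let $v=e_2+\nabla^\perp(h+N*W_h)$. If $\int W_hv_1=0$, then $W_hv^\perp=-\nabla H$ for some $H\in C_c^\infty(B_1)$ with $|H|\le C$.*

*Proof.* Choose a radial $\Omega\in C_c^\infty(B_{1/2})$ with $\Omega\ge0$ and $\int\Omega=1$, equal to a positive constant near the origin. The radial function $\phi=N*\Omega$ has $\phi'(r)>0$ for $r>0$. Hence $\Omega=F(\phi)$ for a smooth function $F$ that vanishes on $[\phi(1/2),\infty)$.

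*The equations.* For small $\rho$ we look for two cores,
$$W=\sum_\pm\Gamma_\pm\rho^{-2}\Omega_\pm\Big(\frac{\cdot-z_\pm}\rho\Big),\qquad z_\pm=\pm\tfrac12(1,\vartheta).$$
The core at $z_\pm$ sees the external stream function
$$g_\pm(z)=z_1+h(z)+\Gamma_\mp\int N(z-z_\mp-\rho\xi)\,\Omega_\mp(\xi)\,d\xi.$$
Put $b_\pm=\int\Omega_\pm(\xi)\nabla g_\pm(z_\pm+\rho\xi)\,d\xi$ and
$$\Xi_\pm(\xi)=N*\Omega_\pm(\xi)+\frac{g_\pm(z_\pm+\rho\xi)-g_\pm(z_\pm)}{\Gamma_\pm}-V_\pm\cdot\xi.$$
The unknowns are $\Omega_\pm\in C(\overline{B_1})$, $V_\pm\in\mathbb R^2$ and $\Gamma_\pm,\vartheta\in\mathbb R$. We impose
$$\Omega_\pm=F(\Xi_\pm)\ \text{ on }B_1,\qquad\int\xi\,\Omega_\pm=0, \tag{6.1}$$
$$b_+\cdot e_1=b_-\cdot e_1=(b_++b_-)\cdot e_2=0. \tag{6.2}$$
This system is $C^1$ in the unknowns and in $(\rho,h)$. At $(\rho,h)=0$ it is solved by $\Omega_\pm=\Omega$, $V_\pm=0$, $\Gamma_\pm=\pm2\pi$ and $\vartheta=0$.

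*Nondegeneracy.* At $\rho=0$, the equations (6.1) do not involve $\Gamma_\pm$ or $\vartheta$. Their linearization is a compact perturbation of the identity. An element $(\dot\Omega,\dot V)$ of its kernel gives a function $\eta=N*\dot\Omega-\dot V\cdot\xi$ with
$$\Delta\eta=\dot\Omega=F'(\phi)\eta\qquad\text{on }\mathbb R^2.$$
We examine its angular modes $\eta_k(r)$, noting that $\phi'$ is the regular solution for $k=1$.

- For $k\ge2$, the quotient $w=\eta_k/\phi'$ tends to zero at $0$ and at $\infty$. It solves $(r\phi'^2w')'=(k^2-1)\phi'^2w/r$, so it vanishes by the maximum principle.
- For $k=1$, the corresponding part of $\dot\Omega$ is $A\cdot\nabla\Omega$ for some $A\in\mathbb R^2$. The moment condition gives $A=0$, and then $\dot V=0$.
- For $k=0$, a fixed nonzero regular solution equals $A+B\log r$ for large $r$, where $(A,B)\ne0$ does not depend on $\gamma$. It can contribute to $\eta$ only if $A=2\pi\gamma B$. We choose $\gamma$ to exclude this.

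So the linearization of (6.1) is invertible. For $\Omega_\pm=\Omega$ and $(\rho,h)=0$ we have
$$b_\pm=e_1\pm\frac{\Gamma_\mp}{2\pi}\,\frac{(1,\vartheta)}{1+\vartheta^2}.$$
Thus (6.2) is nondegenerate in $(\Gamma_+,\Gamma_-,\vartheta)$. The full linearization is block triangular and invertible. We apply the implicit function theorem and fix a small $\rho>0$.

*The properties.* Since $\Xi_\pm$ is close to $\phi$, the function $\Omega_\pm$ is supported in $B_{3/4}$. Elliptic regularity in (6.1) gives the $C^k$ bounds.

The system is invariant under the reflection $*$, which exchanges the two cores. Local uniqueness therefore gives the symmetry in (a), and the Lipschitz bound follows from $C^1$ dependence. In particular $W_0$ is odd. Also $I$ is close to $2\pi$, which proves (b).

For (c), a core exerts no force on itself, so
$$\int W_hv_1=-\sum_\pm\Gamma_\pm\, b_\pm\cdot e_2=-(\Gamma_+-\Gamma_-)\,b_+\cdot e_2 .$$
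If this vanishes, then $b_\pm=0$ by (6.2). Let $\tilde F$ be the primitive of $F$ that vanishes for large arguments. Then
$$0=\int_{B_1}\nabla\tilde F(\Xi_\pm)=\int\Omega_\pm\nabla\Xi_\pm=\frac{\rho\, b_\pm}{\Gamma_\pm}-V_\pm\int\Omega_\pm ,$$
so $V_\pm=0$. On each core, the stream function of $v$ is therefore $\Gamma_\pm\Xi_\pm$ plus a constant. We take $H=\Gamma_\pm^2\rho^{-2}\tilde F(\Xi_\pm)$ on the cores, in the variable $\xi=(z-z_\pm)/\rho$, and $H=0$ elsewhere. ∎

## 7. The rows of dipoles

We work on $\mathbb T\times\mathbb R$, with points $z=(x,y)$. Three parameters are fixed in the following order.

| Parameter | Meaning |
|---|---|
| $D\ge10$, large | distance between rows, relative to the spacing |
| $a$, small | size of a dipole, relative to the spacing |
| $n_0\ge2$, large | first level |

In this section, constants are independent of all three.

### 7.1. Definition of the rows

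The rows are numbered $j=1,2,\dots$ and grouped consecutively into levels $n=n_0,n_0+1,\dots$. Level $n$ has $n^2$ rows. If row $j$ has level $n$, put
$$\ell_j=2^{-n},\qquad x_j=\begin{cases}\tfrac23\ell_j&\text{if $j$ is the first row of its level,}\\[2pt] \tfrac12\ell_j&\text{otherwise.}\end{cases}$$

The unknowns are $D_j\in[D-1,D+1]$ and $h_j\in\mathcal K$. Here $\mathcal K$ is the set of harmonic functions on $B_3$ with $h(0)=0$ and $|\nabla h|\le a^{3/2}$. It is convex and compact in $X$. Set
$$y_1=0,\qquad y_{j+1}=y_j+D_j\ell_j,\qquad z_j=(x_j,y_j).$$

Let $\omega_j$ be the extension of the dipole
$$\frac1{a\ell_j}W_{h_j}\Big(\frac{z-z_j}{a\ell_j}\Big),\qquad0<x<\ell_j,$$
that is odd and $2\ell_j$-periodic in $x$. Let $\psi_j$ be the solution of $\Delta\psi_j=\omega_j$ that decays as $|y|\to\infty$.

By Lemma 6.1(a),(b) and Taylor's formula, for $\varphi\in C^2$,
$$a\int W_{h_j}(\xi)\varphi(a\xi)\,d\xi=a^2I\,\partial_1\varphi(0)+O\big(a^{5/2}\|\varphi\|_{C^2(B_a)}\big). \tag{7.1}$$
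Apply this to the Dirichlet Green function of the strip $0<x<\ell_j$, rescaled to width one. Outside the discs of radius $\ell_j/4$ around the dipoles, we get
$$|\nabla\psi_j|\le Ca^2e^{-\pi|y-y_j|/\ell_j}. \tag{7.2}$$
Inside such a disc, (7.2) holds after subtracting the Newtonian potential of the dipole at its center. If $W_{h_j}$ is replaced by any bounded function $V$ supported in $B_1$, both bounds hold with $a\|V\|_{L^\infty}$ in place of $a^2$.

Let $\Psi_n$ be the sum of the $\psi_j$ of level $n$, with $\Psi_{n_0-1}=0$. Let $\tau_n$ be translation by $2^{-n}$ in $x$, and define
$$v^n=e_2+\nabla^\perp\Big(\tfrac12(1+\tau_{n-1})\Psi_{n-1}+\Psi_n+\Psi_{n+1}\Big).$$
The function in parentheses is odd and $2^{1-n}$-periodic in $x$. Hence all dipoles in a row of level $n$ see the same field $v^n$, up to reflections.

For a row $j$ of level $n$, define the harmonic function $\tilde h_j$ on $B_3$ by $\tilde h_j(0)=0$ and
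$$v^n(z_j+a\ell_j\xi)=e_2+\nabla^\perp(\tilde h_j+N*W_{h_j})(\xi).$$
Summing (7.2) gives $|\nabla\tilde h_j|\le Ca^2$. Thus $\tilde h_j\in\mathcal K$ for small $a$.

### 7.2. The forces between the rows

Put $F_{ik}=-\int\omega_i\,\partial_y\psi_k$ if the levels of $i$ and $k$ differ by at most one, and $F_{ik}=0$ otherwise. Integration by parts gives $F_{ik}=-F_{ki}$. The force across the $j$-th gap is
$$T_j=\sum_{i\le j<k}F_{ik},\qquad T_0=0 .$$
A row $j$ of level $n$ is invariant under $\tau_{n-1}$, so
$$\int\omega_jv_1^n=\sum_kF_{jk}=T_j-T_{j-1}. \tag{7.3}$$

**Lemma 7.1.** *Let $\sigma=4\pi^2I^2a^4e^{-2\pi D}$. There are numbers $c_j\in\{1,\frac12,\frac14\}$ such that*
$$T_j/\sigma=c_je^{-2\pi(D_j-D)}+O(e^{-2\pi D})+O(a^{1/2}e^{2\pi D}).$$

*Proof.* Let $i<k$ be rows whose levels differ by at most one. Expanding in sine series gives
$$F_{ik}=\sum_{\kappa\in\frac{\pi}{\ell_k}\mathbb N}\Big(\int\omega_i\sin(\kappa x)e^{\kappa y}\Big)\Big(\int\omega_k\sin(\kappa x)e^{-\kappa y}\Big).$$
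The $1/\ell_i$ dipoles of row $i$ contribute equally to the first integral, and likewise for row $k$. By (7.1),
$$F_{ik}=a^4I^2\sum_{\kappa\in\frac{\pi}{\ell_k}\mathbb N}\kappa^2\ell_i\ell_k\cos(\kappa x_i)\cos(\kappa x_k)e^{-\kappa(y_k-y_i)}+O\big(a^{9/2}e^{-(k-i)}\big).$$

Only the values $\kappa=2\pi m/\ell_{k-1}$, $m\ge1$, contribute to this sum. If $k$ is the first row of its level, this holds because $\ell_{k-1}=2\ell_k$. Otherwise $x_k=\ell_k/2$, and $\cos(\kappa x_k)$ vanishes at the odd multiples of $\pi/\ell_k$.

Since $y_k-y_i\ge(D-1)(k-i)\ell_{k-1}$, the $m$-th summand is at most $Cm^2e^{-2\pi(D-1)m(k-i)}$. For given $j$, at most $l$ pairs $i\le j<k$ have $k-i=l$. So the summands with $m(k-i)\ge2$ contribute $O(a^4e^{-4\pi D})$ to $T_j$.

The remaining summand has $i=j$, $k=j+1$ and $m=1$. It contributes $4\pi^2I^2a^4c_je^{-2\pi D_j}$, where
$$c_j=\frac{\ell_{j+1}}{\ell_j}\cos\frac{2\pi x_j}{\ell_j}\cos\frac{2\pi x_{j+1}}{\ell_j}.$$
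This equals $\frac12$ if $j$ is the first row of a level, $\frac14$ if $j+1$ is, and $1$ otherwise. ∎

The first row of each level was displaced precisely in order to make all the $c_j$ positive.

**Lemma 7.2 (Equilibrium).** *For $D$ large and then $a$ small, the unknowns can be chosen so that $\tilde h_j=h_j$ and $T_j=\sigma$ for all $j\ge1$. For each row $j\ge2$, of level $n$, we then have*
$$\omega_j(v^n)^\perp=-\nabla H_j, \tag{7.4}$$
*where $H_j$ is smooth, $2\ell_j$-periodic in $x$, uniformly bounded, and supported in $|y-y_j|\le a\ell_j$.*

*Proof.* Consider the map
$$(D_j,h_j)_j\longmapsto\Big(D_j+\frac1{2\pi}\log\frac{T_j}\sigma,\ \tilde h_j\Big)_j .$$
By Lemma 7.1, its first component is arbitrarily close to $D+\frac1{2\pi}\log c_j$, uniformly in $j$. So it maps the compact convex set $\prod_j([D-1,D+1]\times\mathcal K)$ into itself. Each component is a continuous function of finitely many unknowns. The Schauder–Tychonoff theorem gives a fixed point.

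For $j\ge2$, (7.3) now gives $\int\omega_jv^n_1=0$. By symmetry, all dipoles of the row contribute equally to this integral. Hence Lemma 6.1(c) applies to each of them. ∎

### 7.3. Estimate of the asymmetry

**Lemma 7.3.** *Let $J$ be the last row of level $n$. For small $a$, we have $|\nabla(1-\tau_n)\Psi_n|\le Ce^{-n^2}$ on $\{y\ge y_J+2^{-n}\}$.*

*Proof.* In this proof, number the rows of level $n$ by $i=0,\dots,n^2-1$. For $i\ge1$ put $\alpha_i=\|h_i-h_i^*\|$.

On odd, $2^{1-n}$-periodic functions, the reflection $*$ about the line $x=2^{-n-1}$ coincides with $\tau_n$. For $i\ge1$, the function $(1-\tau_n)\psi_i$ is therefore generated by the profile $W_{h_i}-(W_{h_i})^*$. This profile is bounded by $C\alpha_i$, by Lemma 6.1(a). So (7.2) holds for $(1-\tau_n)\psi_i$ with $a\alpha_i$ in place of $a^2$.

Now use $h_i=\tilde h_i$. Level $n+1$ does not contribute to $h_i-h_i^*$, because it is invariant under $\tau_n$. Level $n-1$ and row $0$ contribute at most $Ce^{-2i}$, by (7.2). Hence
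$$\alpha_i\le Ce^{-2i}+Ca\sum_{k=1}^{n^2-1}e^{-2|i-k|}\alpha_k .$$
Multiply by $e^i$ and take the maximum over $i$. For small $a$ we obtain $\alpha_i\le Ce^{-i}$. In the stated region, it follows that
$$|\nabla(1-\tau_n)\Psi_n|\le C\sum_{i=0}^{n^2-1}e^{-i}e^{-2(n^2-i)}\le Ce^{-n^2}.\qquad∎$$

## 8. The force: proof of Proposition 4.2

From now on, constants may depend on $D$ and $a$, but not on $n_0$. Translate vertically so that $y_j\uparrow0$. We call a sequence of functions *negligible* if, for every $k$, the $C^k$ norm of its $n$-th term is at most $C_ke^{-n^2/2}$.

### 8.1. Definition of the velocity

Let $I_n$ be the interval of heights from the first row of level $n$ to the first row of level $n+1$. Its length lies between $(D-1)n^22^{-n}$ and $(D+1)n^22^{-n}$.

Choose a cutoff $\chi_n(y)$ that equals one within distance $n^22^{-n}$ of $I_n$ and vanishes beyond twice that distance, with $|\chi_n^{(k)}|\le C_k2^{kn}$. Since $D\ge10$, its support reaches at most the midpoints of $I_{n\pm1}$. For large $n_0$, all these supports lie in $(-\frac14,0)$. Define
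$$u=e_2+\nabla^\perp\sum_{n\ge n_0}\chi_n\Psi_n .$$

By (7.2) and Lemma 6.1, $u$ is bounded, and $|\nabla^ku|\le C_k2^{kn}$ on the support of $\chi_n$. There $|y|$ is comparable to $n^22^{-n}$, which gives (1.3). Outside $-\frac14<y<0$ we have $u=e_2$, so we may regard $u$ as a field on $\mathbb T^2$.

### 8.2. The equation below the line

For $-\frac12\le y<0$, set
$$H=\sum_{j\ge2}H_j,\qquad P=H-\tfrac12|u|^2,\qquad f^-=(\operatorname{curl}u)u^\perp+\nabla H.$$
Then $(u,P)$ solves (1.1) classically in this region, with force $f^-$. By (7.4),
$$f^-=\omega_1(v^{n_0})^\perp+\sum_{n\ge n_0}g_n,$$
where
$$g_n=\sum_{j\text{ of level }n}\omega_j\,(u-v^n)^\perp-\Delta\big((1-\chi_n)\Psi_n\big)\,u^\perp .$$
The function $g_n$ is supported where $\chi_n$ is, since $\Psi_n$ is harmonic away from its rows.

By (7.2) and interior estimates for harmonic functions, $(1-\chi_n)\Psi_n$ is negligible. On the dipoles of level $n$,
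$$u-v^n=\nabla^\perp\Big(\tfrac12(1-\tau_{n-1})\Psi_{n-1}-\sum_{m=n\pm1}(1-\chi_m)\Psi_m\Big),$$
which is negligible by Lemma 7.3. The derivatives of $\omega_j$ and $u$ cost only powers of $2^n$, and these are absorbed by $e^{-n^2}$. Thus $g_n$ is negligible.

Consequently $f^-$, extended by zero, is smooth on $\mathbb T^2$. By (7.3),
$$\sigma':=\int f_2^-=T_1+O(e^{-n_0^2/2})=\sigma+O(e^{-n_0^2/2}).$$
We fix $n_0$ so large that $\sigma'>0$.

### 8.3. The equation across the line

Choose a smooth function $\zeta(y)$ that equals one near $0$ and vanishes for $y\ge\frac14$. For $0<y\le\frac12$ put $P=-\frac12+\sigma'\zeta(y)$, and let
$$f=f^-+\sigma'\zeta'(y)\mathbf 1_{\{y>0\}}\,e_2\in C^\infty(\mathbb T^2).$$
The equations now hold classically outside $\{y=0\}$. It remains to compare the normal fluxes on the two sides of this line.

As $y\uparrow0$, the functions $u(\cdot,y)$ and $P(\cdot,y)$ are bounded and have periods tending to zero. The weak limits of the fluxes are therefore the limits of their means in $x$.

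- The mean of $u_2$ is $1$.
- The mean of $u_1u_2$ is $0$, since $u_1$ is odd and $u_2$ is even.
- The mean of $u_2^2+P$ equals $\frac12$ at $y=-\frac14$, and its derivative is $\int_{\mathbb T}f_2^-\,dx$. So it tends to $\frac12+\sigma'$.

These are exactly the values of the three fluxes just above the line. Hence (1.1) holds on $\mathbb T^2$.

Finally, $f^-\cdot u=\operatorname{div}(Hu)$ for $y<0$, and $H$ vanishes between the rows. Thus $\int f^-\cdot u=0$, and
$$\int f\cdot u=\sigma'\int_0^{1/2}\zeta'=-\sigma'\ne0.\qquad∎$$

## 9. Proof of Proposition 4.3

### 9.1. The perturbations

**Lemma 9.1.** *Let $0<p<2(d-1)/(d+1)$, $b\in C_c^\infty(B)$, $|\xi|=1$ and $\delta>0$. There are a solenoidal field $w$ and a symmetric matrix field $S$, both in $C_c^\infty(B)$, such that*
$$\operatorname{div}(w\otimes w-b^2\xi\otimes\xi)=\operatorname{div}S,$$
$$\|w\|_{L^2}^2\le\|b\|_{L^2}^2+\delta,\qquad\|S\|_{L^1}+\|w\|_{L^1}+\|\nabla w\|_{H^p}\le\delta .$$

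*Proof.* After a rotation, $\xi=e_1$. Write $x=(t,y)\in\mathbb R\times\mathbb R^n$, and fix an integer $L\ge d/p$. Choose $\varphi\in C_c^\infty((-\frac12,\frac12)^n)$ such that $U=\Delta^{L+1}\varphi$ has $\|U\|_{L^2}=1$.

For $\mu\ge1$, let $\varphi_\mu$ and $U_\mu$ be the $\mathbb Z^n$-periodizations of $\mu^{n/2}\varphi(\mu\,\cdot)$ and $\mu^{n/2}U(\mu\,\cdot)$. For $\lambda\ge1$, put $r=(\lambda\mu)^{-1}$ and
$$A=r^{2L+2}\,b(x)\,\varphi_\mu(\lambda y),\qquad w=\big(\Delta_y^{L+1}A,\ -\partial_t\nabla_y\Delta_y^LA\big).$$
Then $\operatorname{div}w=0$ and
$$w=b\,U_\mu(\lambda y)\,e_1+w^c,\qquad|w^c|\le Cr\mu^{n/2}.$$
The support of $A$ meets at most $C\mu^{-n}r^{-d}$ cubes of a grid of mesh $r$. In particular, $\|w^c\|_{L^2}\le Cr$ and $\|w\|_{L^1}\le C\mu^{-n/2}$.

*The estimate in Hardy space.* Split $A$ by a smooth partition of unity adapted to this grid. Each entry of $\nabla w$ becomes a sum of derivatives of order $2L+3$ of the pieces. These have vanishing moments up to order $2L+2$, and are bounded by $C\mu^{n/2}/r$. Using (3.1) if $p\le1$, and integrating directly if $p>1$, we find
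$$\|\nabla w\|_{H^p}\le C\lambda\,\mu^{1+\frac n2-\frac np}.$$
The exponent of $\mu$ is negative by the assumption on $p$.

*The error.* Let $\Theta$ be periodic with mean zero and $\Delta\Theta=U_\mu^2-1$. The right side is bounded in $L^1(\mathbb T^n)$, so $\|\Theta\|_{W^{1,1}(\mathbb T^n)}\le C$ uniformly in $\mu$. Put $g=\lambda^{-2}b^2\Theta(\lambda y)$ and
$$T=\begin{pmatrix}\Delta_yg&-\partial_t\nabla_yg^{T}\\-\partial_t\nabla_yg&\partial_t^2g\,\mathrm{Id}_n\end{pmatrix}.$$
Then $\operatorname{div}T=0$ and $\int T=0$, and
$$\big\|T-b^2(U_\mu^2(\lambda y)-1)\,e_1\otimes e_1\big\|_{L^1}\le C/\lambda .$$
Hence $S=w\otimes w-b^2e_1\otimes e_1-T$ has the required divergence, and $\|S\|_{L^1}\le C/\lambda$. Taking traces gives $\|w\|_{L^2}^2=\|b\|_{L^2}^2+\int\operatorname{tr}S$. We conclude by choosing first $\lambda$ and then $\mu$ large. ∎

### 9.2. The new error and the new pressure

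Let $\xi_1,\dots,\xi_{d^2}$ be the vectors $e_i$ and $(e_i\pm e_j)/\sqrt2$, $i<j$. Then
$$\sum_k\xi_k\otimes\xi_k=d\,\mathrm{Id},\qquad R=\sum_kr_k\,\xi_k\otimes\xi_k,$$
where each $r_k$ is, up to sign, an entry of $R$.

Choose $\chi\in C_c^\infty(B;[0,1])$ equal to one on the support of $R$. Set
$$\rho=\sqrt{\eta^2+|R|^2},\qquad b_k=\chi\sqrt{\rho+r_k}.$$
The $b_k$ are smooth, and $\sum_kb_k^2\,\xi_k\otimes\xi_k=R+d\chi^2\rho\,\mathrm{Id}$.

Starting from $v^{(0)}=v$, put $v^{(k)}=v^{(k-1)}+w_k$, where $(w_k,S_k)$ is given by Lemma 9.1 for $b_k$, $\xi_k$ and a tolerance $\delta_k$. Then (4.2) is solved by
$$v'=v^{(d^2)},\qquad P'=P-d\chi^2\rho,\qquad R'=-\sum_k\big(S_k+v^{(k-1)}\otimes w_k+w_k\otimes v^{(k-1)}\big).$$
The first estimate of Proposition 4.3 follows from $\|\rho\|_{L^1(B)}\le\|R\|_{L^1}+\eta$. The second follows by choosing each $\delta_k$ small in terms of $\eta$ and $\|v^{(k-1)}\|_{L^\infty}$. This proves Proposition 4.3, and the proof of Theorem 1.1 is complete. ∎
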